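\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{A short proof of well-posedness for HJB equations in infinite dimensions
with locally Lipschitz Hamiltonian and unbounded terminal condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
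\maketitle

\begin{abstract}
Masiero and Richou proved existence and uniqueness of mild solutions for Hamilton Jacobi Bellman equations in a Hilbert space, with superquadratic Hamiltonian and unbounded terminal condition. They assume either that the data are differentiable, or that the transition semigroup is smoothing in the directions of the noise. We give one short proof of both results, based on Lipschitz BSDEs and Girsanov's theorem. The proof also shows that the smoothing assumption, and the structure condition on the drift that comes with it, can be removed.
\end{abstract}

\section{Introduction}

We consider, in a separable Hilbert space $H$, the semilinear Kolmogorov equation
\begin{equation}\label{pde}
\left\{\begin{array}{l}
\partial_t v(t,x)+\mathcal L_t v(t,x)+\psi\big(t,x,v(t,x),\nabla^Bv(t,x)\big)=0,\qquad t\in[0,T),\ x\in H,\\[2pt]
v(T,x)=\phi(x).
\end{array}\right.
\end{equation}
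Here $\mathcal L_t$ is the generator of the perturbed Ornstein-Uhlenbeck process
\[
dX_s=AX_s\,ds+F(s,X_s)\,ds+B\,dW_s,
\]
and $\nabla^B$ is the derivative along the range of $B$. The Lipschitz constant of $\psi(t,x,y,z)$ in $z$ may grow like $|z|^l$, and those of $\psi$ and $\phi$ in $x$ like $|x|^r$, where $l\geq1$ and $rl<1$. Such equations arise in stochastic control, when the controls are unbounded and their cost has at most quadratic growth.

Masiero and Richou \cite{MR} proved that \eqref{pde} has a unique mild solution in two situations. In the first one, $F$, $\phi$ and $\psi$ are G\^ateaux differentiable \cite[Theorem 5.1]{MR}. In the second one \cite[Theorems 6.3 and 6.5]{MR}, $\phi$ and $\psi$ are only locally Lipschitz, but $F=BG$ with $G$ bounded, and the Ornstein-Uhlenbeck semigroup $R_t$ has a smoothing property, which includes the estimate
\begin{equation}\label{smoothing}
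|\nabla^BR_t[g](x)|\leq c\,t^{-\alpha}\|g\|_\infty\qquad\text{for some }\alpha<1.
\end{equation}
Our aim is to give a single, simpler proof of these theorems. It uses neither \eqref{smoothing} nor the condition $F=BG$, so our result, Theorem \ref{main}, is also more general.

Locally Lipschitz Hamiltonians with bounded data were treated by Gozzi \cite{Go} for strong Feller semigroups, by Briand and Confortola \cite{BC} in the quadratic and differentiable case, and by Masiero \cite{Ma1} in the superquadratic case. The approach through backward stochastic differential equations (BSDEs) in Hilbert spaces is due to Fuhrman and Tessitore \cite{FT1}. For Hamiltonians that are Lipschitz in $z$, nondifferentiable data are handled in \cite{FT2} without smoothing, with $\nabla^B$ replaced by a generalized gradient, and in \cite{Ma2} under a weak regularizing assumption. Differentiability of viscosity solutions along a finite dimensional nondegenerate component is obtained by PDE methods in \cite{RS,DFS}. We know of no proof of the theorems of \cite{MR} other than the original one.

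As in \cite{MR}, we set $v(t,x)=Y^{t,x}_t$, where $(Y,Z)$ solves the BSDE associated with \eqref{pde}, and we rely on the estimate $|Z|\leq C(1+|X|)^r$, which Richou \cite{Ri} found in finite dimensions. The proof in \cite{MR} obtains this estimate from two truncations, the differentiability theory of \cite{FT1} and a recursion. It then differentiates the limit BSDE, using results on stochastic Lipschitz generators. Finally it mollifies the data and proves convergence of the gradients by means of the singular gradient formula for $R_t$. We truncate only once, never regularize the data, and need no equation for the derivative of $(Y,Z)$. Three arguments take the place of these steps.
\begin{enumerate}
\item The estimate on $Z$ is reduced to one scalar inequality $m\leq m/2+C$ (Lemma \ref{uniform}). The idea of feeding a bound on $Z$ back into a Girsanov drift is Richou's.
\item Over a short time $\delta$, a displacement $\eps B\xi$ of the initial point has nearly the same effect as a drift $\eps B\xi/\delta$, and the latter is a change of measure. Since $v$ is locally Lipschitz, the discrepancy is negligible, so $\nabla^Bv$ exists (Proposition \ref{Bdiff}). The resulting weight is of the Bismut type used for BSDEs in \cite{MZ,Zh}. Compensating an initial displacement through the noise only up to a small error is an idea known from the work of Hairer and Mattingly \cite{HM}.
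\item Conversely, a drift $B\xi$ is a limit of small jumps in the direction $B\xi$, as in the Lie-Trotter formula. This identifies $Z$ with the $B$-gradient (Lemma \ref{ident}), and serves for both existence and uniqueness. A related Dynkin formula for Ornstein-Uhlenbeck processes was proved by Federico and Gozzi \cite{FG} with semigroup methods.
\end{enumerate}
Apart from textbook stochastic analysis, we use only the basic theory of Lipschitz BSDEs, recalled in Section \ref{secbsde}.

Section \ref{secprel} fixes the notation and contains two lemmas on the forward process. In Section \ref{secbsde} we solve the BSDE, in Section \ref{secdiff} we differentiate $v$, and in Section \ref{secpde} we solve \eqref{pde}.

\section{Notations and preliminary results}\label{secprel}

\subsection{Notations}

Let $H$ and $\Xi$ be real separable Hilbert spaces. We identify $\Xi^*$ with $\Xi$ and write $z\xi$ for the scalar product in $\Xi$. Let $W$ be a cylindrical Wiener process in $\Xi$, let $(\mathcal F_s)$ be its augmented filtration, and let $\E_s=\E[\,\cdot\,|\mathcal F_s]$. The space $\cS^2$ consists of the continuous adapted processes with $\E\sup_s|Y_s|^2<\infty$, and $\cM^2$ of the predictable processes with $\|Z\|^2_{\cM^2}=\E\int_0^T|Z_s|^2ds<\infty$. Integrands defined on $[t,T]$ are extended by $0$, and relations between them hold $ds\otimes d\P$-a.e.

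A map belongs to $\cG^1$ if it is continuous and G\^ateaux differentiable, and its derivative in each fixed direction is continuous. In the classes $\cG^{0,1}$ and $\cG^{1,1,1}$ the partial derivatives marked by $1$ exist and, in each fixed direction, are jointly continuous in all variables. A function $u:H\to\R$ is $B$-differentiable if for every $x$ there is $\nabla^Bu(x)\in\Xi$ such that
\[
\lim_{\eps\to0}\frac{u(x+\eps B\xi)-u(x)}{\eps}=\nabla^Bu(x)\xi,\qquad\xi\in\Xi .
\]
Unless otherwise indicated, constants $C$ depend only on $T$ and on the coefficients of \eqref{pde}.

\subsection{The forward equation}

The following assumptions are in force throughout.

\begin{hypothesis}\label{hypX}
\begin{enumerate}
\item $A$ generates a strongly continuous semigroup $e^{sA}$ on $H$.
\item $F:[0,T]\times H\to H$ is continuous, and Lipschitz in $x$ uniformly in time.
\item $B:\Xi\to H$ is linear and bounded, and $\int_0^Te^{sA}BB^*e^{sA^*}ds$ has finite trace.
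\end{enumerate}
\end{hypothesis}

Set $W_A^t(s)=\int_t^se^{(s-\tau)A}B\,dW_\tau$. For $\xi\in\Xi$, let $X^{t,x,\xi}$ be the unique solution of
\begin{equation}\label{forward}
X_s=e^{(s-t)A}x+\int_t^se^{(s-\tau)A}F(\tau,X_\tau)\,d\tau+\int_t^se^{(s-\tau)A}B\xi\,d\tau+W_A^t(s),\qquad s\in[t,T],
\end{equation}
with $X_s=x$ for $s<t$. We write $X^{t,x}=X^{t,x,0}$ and $P_{t,s}[g](x)=\E g(X^{t,x}_s)$. When $(t,x)$ is understood, we put
\[
X=X^{t,x},\qquad \rho_s=1+|X_s|.
\]
It is classical \cite{DZ} that \eqref{forward} defines a Markov process, that $\E\rho_s^p\leq C_p(1+|x|)^p$, and that $X^{t,x}_s$ is continuous in $(t,x,s)$ with values in $L^p(\Omega;H)$, for all $1\leq p<\infty$. Since the noise is additive, Gronwall's lemma gives the pathwise bound
\begin{equation}\label{lipX}
|X^{t,x',\xi}_s-X^{t,x}_s|\leq C\big(|x'-x|+(s-t)|\xi|\big),\qquad s\in[t,T].
\end{equation}

For a predictable $\Xi$-valued process $b$ on $[t,T]$ we set
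\[
\Gamma^b_s=\exp\Big(\int_0^sb\,dW-\frac12\int_0^s|b|^2d\tau\Big),\qquad d\Q^b=\Gamma^b_T\,d\P,\qquad W^b_s=W_s-\int_0^sb\,d\tau,
\]
and we denote by $\E^b$ the expectation under $\Q^b$.

\begin{lemma}\label{girsanov}
Let $|b|\leq c\rho^\theta$ with $0\leq\theta<1$. Then $\Q^b$ is a probability under which $W^b$ is a cylindrical Wiener process, and $\int Z\,dW^b$ is a $\Q^b$-martingale for every $Z\in\cM^2$. For fixed $c,\theta$ and bounded $x$, the densities $\Gamma^b_T$ are bounded in $L^2(\P)$, uniformly in $t$ and $b$. For $p\geq1$ and $t\leq s\leq\tau\leq T$,
\begin{equation}\label{moments}
\E^b_s\rho_\tau^p\leq C_p\Big(\rho_s^p+\E^b_s\int_s^\tau|b_\sigma|^p\,d\sigma\Big)\leq C_{p,c}\,\rho_s^p,
\end{equation}
where $C_p$ does not depend on $c$.
\end{lemma}

\begin{proof}
By Gronwall's lemma, $\int_t^T\rho_s^2ds\leq C(1+|x|^2+\int_t^T|W^t_A(s)|^2ds)$. The last integral has the law of $\int_0^{T-t}|W_A^0(s)|^2ds$, and $W_A^0$ is a Gaussian vector in $L^2(0,T;H)$. By Fernique's theorem there is $\eps>0$ such that $\E\exp(\eps\int_t^T\rho_s^2ds)$ is bounded for bounded $x$, uniformly in $t$. Since $6|b|^2\leq\eps\rho^2+C_{c,\theta}$, Novikov's condition holds, and
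\[
\E(\Gamma^b_T)^2=\E\Big[(\Gamma_T^{4b})^{1/2}e^{3\int_t^T|b|^2ds}\Big]\leq\Big(\E e^{6\int_t^T|b|^2ds}\Big)^{1/2}
\]
is bounded as claimed. The martingale property follows from $\E^b(\int_0^T|Z|^2ds)^{1/2}\leq\|\Gamma^b_T\|_{L^2}\|Z\|_{\cM^2}$. Likewise, $X$ has bounded moments under $\Q^b$.

On $[s,T]$ the process $X$ solves the forward equation with noise $W^b$ and drift $F+Bb$. Under $\Q^b$ the stochastic convolution of $W^b$ from time $s$ is independent of $\mathcal F_s$, and its law does not depend on $b$. Hence
\[
\E^b_s\rho_\tau^p\leq C_p\Big(\rho_s^p+\int_s^\tau\E^b_s\big[\rho_\sigma^p+|b_\sigma|^p\big]d\sigma\Big).
\]
Gronwall's lemma gives the first inequality in \eqref{moments}. Applied once more, with $|b|\leq c\rho$, it gives the second.
\end{proof}

\subsection{The martingale part of a function of the forward process}

\begin{lemma}\label{ident}
Let $u:[0,T]\times H\to\R$ be continuous with polynomial growth. Assume that for every $(t,x)$ there are $f,Z\in\cM^2$ such that
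\begin{equation}\label{ito}
u(s,X_s)=u(t,x)-\int_t^sf_\tau\,d\tau+\int_t^sZ_\tau\,dW_\tau\quad\text{a.s.},\qquad s\in[t,T].
\end{equation}
\begin{enumerate}
\item[(i)] Let $m\geq1$ and $0\leq r\leq1$. If $|u(s,y')-u(s,y)|\leq c(m+|y|)^r|y'-y|$ whenever $|y'-y|\leq1$, then $|Z_s|\leq Cc\,(m+|X_s|)^r$.
\item[(ii)] Suppose that $|f|\leq c\rho^p$, with $c$ and $p$ independent of $(t,x)$. Suppose also that $\nabla^Bu$ exists on $[0,T)\times H$, and that $\nabla^Bu\,\xi$ is continuous with polynomial growth for each $\xi$. Then $Z_s=\nabla^Bu(s,X_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\xi\in\Xi$ and set
\[
\Delta_\delta(s,y)=\frac1\delta\,\E\Big[u(s+\delta,X^{s,y,\xi}_{s+\delta})-u(s+\delta,X^{s,y}_{s+\delta})\Big].
\]
Under $\Q^\xi$, which corresponds to $b\equiv\xi$, the process $X$ solves \eqref{forward} with the additional drift $B\xi$ and the noise $W^\xi$. So \eqref{ito} and the Markov property under $\Q^\xi$ and $\P$ give
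\[
\Delta_\delta(s,X_s)=\frac1\delta\,\E^\xi_s\int_s^{s+\delta}(Z_\tau\xi-f_\tau)\,d\tau+\frac1\delta\,\E_s\int_s^{s+\delta}f_\tau\,d\tau .
\]
By Lebesgue's differentiation theorem for functions with values in $L^1(\Q^\xi)$ and in $L^1(\P)$,
\begin{equation}\label{Zlimit}
\Delta_\delta(s,X_s)\longrightarrow Z_s\xi\quad\text{in probability as $\delta\to0$, for a.e. }s\in[t,T].
\end{equation}

(i) By \eqref{lipX}, for small $\delta$ we have $|\Delta_\delta(s,y)|\leq Cc|\xi|\,\E(m+|X^{s,y}_{s+\delta}|)^r\leq Cc|\xi|(m+|y|)^r$. It remains to apply \eqref{Zlimit} to a countable dense set of $\xi$.

(ii) Fix $(s,y)$ with $s+\delta<T$, and let $s_i=s+i\delta/N$. Let $X^N$ start from $y$ at time $s$, jump by $\frac\delta NB\xi$ just after each of $s_0,\dots,s_{N-1}$, and follow the forward equation without additional drift in between. It satisfies the equation of $X^{s,y,\xi}$, except that $\int_s^\tau e^{(\tau-\sigma)A}B\xi\,d\sigma$ is replaced by the Riemann sum $\frac\delta N\sum_{s_i<\tau}e^{(\tau-s_i)A}B\xi$. These sums converge uniformly in $\tau$. By Gronwall's lemma,
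\[
|X^N_\tau-X^{s,y}_\tau|\leq C\delta|\xi|\ \text{ on }[s,s+\delta],\qquad X^N_{s+\delta}\to X^{s,y,\xi}_{s+\delta}\ \text{ uniformly on $\Omega$ as }N\to\infty .
\]
We sum the increments of $u$ along $X^N$, using the $B$-derivative at the jumps, and \eqref{ito} with the Markov property between them. This gives
\[
\E u(s+\delta,X^N_{s+\delta})-u(s,y)=\frac\delta N\sum_{i=0}^{N-1}\int_0^1\E\Big[\nabla^Bu\big(s_i,X^N_{s_i}+\lambda\tfrac\delta NB\xi\big)\xi\Big]d\lambda+R,
\]
where $|R|\leq c\int_s^{s+\delta}\E(1+|X^N_\tau|)^pd\tau$. As $\delta\to0$, all the random points on the right tend to $y$ in every $L^q$, $q<\infty$, uniformly in $N,i,\lambda,\tau$. Hence, uniformly in $N$, the first term is $\delta\,\nabla^Bu(s,y)\xi+o(\delta)$, and $|R|\leq c\delta(1+|y|)^p+o(\delta)$. Let $N\to\infty$, and subtract the same relation written for $\xi=0$. We obtain
\[
\limsup_{\delta\to0}\big|\Delta_\delta(s,y)-\nabla^Bu(s,y)\xi\big|\leq2c(1+|y|)^p .
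\]
By \eqref{Zlimit}, $|(Z_s-\nabla^Bu(s,X_s))\xi|\leq2c\rho_s^p$ a.e., simultaneously for all $\xi$ in a countable dense subset of $\Xi$. The bound does not depend on $\xi$, so the linear functional on the left vanishes.
\end{proof}

\section{Estimates on the (super)quadratic Markovian BSDE}\label{secbsde}

We now study the backward equation
\begin{equation}\label{bsde}
Y_s=\phi(X_T)+\int_s^T\psi(\tau,X_\tau,Y_\tau,Z_\tau)\,d\tau-\int_s^TZ_\tau\,dW_\tau,\qquad s\in[t,T].
\end{equation}
Solutions are always taken in $\cS^2\times\cM^2$. From now on we assume the following condition, which is equivalent to \cite[Hypothesis 3.1]{MR}.

\begin{hypothesis}\label{hypdata}
The functions $\phi:H\to\R$ and $\psi:[0,T]\times H\times\R\times\Xi\to\R$ are continuous. There are $K>0$, $l\geq1$ and $0\leq r<1/l$ such that, for all values of the arguments,
\begin{align*}
|\phi(x')-\phi(x)|+|\psi(t,x',y,z)-\psi(t,x,y,z)|&\leq K(1+|x|\vee|x'|)^r|x'-x|,\\
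|\psi(t,x,y',z')-\psi(t,x,y,z)|&\leq K|y'-y|+K(1+|z|\vee|z'|)^l|z'-z| .
\end{align*}
\end{hypothesis}

For $1\leq n\leq\infty$, let $\pi_n$ be the projection of $\Xi$ onto the closed ball of radius $n$, and let $\psi_n(t,x,y,z)=\psi(t,x,y,\pi_nz)$. Thus $\psi_\infty=\psi$.

For finite $n$ the generator $\psi_n$ is Lipschitz in $(y,z)$, and the following facts are classical (see \cite{PP,EPQ}, and \cite{FT1} for cylindrical noise). Equation \eqref{bsde} with generator $\psi_n$ has a unique solution $(Y^{n,t,x},Z^{n,t,x})$, and $(t,x)\mapsto Z^{n,t,x}\in\cM^2$ is continuous. The function $v_n(t,x)=Y^{n,t,x}_t$ is deterministic and continuous, it has polynomial growth, and $Y^{n,t,x}_s=v_n(s,X^{t,x}_s)$ for $s\geq t$. These facts require only the contraction argument, its $L^2$ stability estimate and the flow property of $X$.

All our estimates come from the usual linearization. Let $(Y,Z)$ solve \eqref{bsde} with generator $\psi_n$, $n\leq\infty$, and let $(Y',Z')$ solve the perturbed equation
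\begin{equation}\label{perturbed}
Y'_s=\phi(X_T)+\eta+\int_s^T\big[\psi_n(\tau,X_\tau,Y'_\tau,Z'_\tau)+f_\tau\big]d\tau-\int_s^TZ'_\tau\,dW_\tau .
\end{equation}
Taking for $a$ a difference quotient in $y$, and for $b$ a scalar multiple of $Z'-Z$, we can write
\begin{equation}\label{ab}
\begin{gathered}
\psi_n(s,X_s,Y'_s,Z'_s)-\psi_n(s,X_s,Y_s,Z_s)=a_s(Y'_s-Y_s)+b_s(Z'_s-Z_s),\\
|a|\leq K,\qquad|b|\leq K(1+|\pi_nZ|\vee|\pi_nZ'|)^l .
\end{gathered}
\end{equation}

\begin{lemma}\label{compare}
Assume that $|\pi_nZ|\vee|\pi_nZ'|\leq c\rho^r$, $|\eta|\leq\eps\rho_T^p$ and $|f|\leq\eps\rho^p$, with $p\geq1$. Then, for any predictable $a,b$ satisfying \eqref{ab},
\begin{equation}\label{formula}
Y'_s-Y_s=\E^b_s\Big[e^{\int_s^Ta}\,\eta+\int_s^Te^{\int_s^\tau a}f_\tau\,d\tau\Big].
\end{equation}
Moreover,
\begin{equation}\label{stability}
|Y'_s-Y_s|\leq C_{p,c}\,\eps\rho_s^p,\qquad\|Z'-Z\|_{\cM^2}\leq C_{p,c}\,\eps(1+|x|)^{p+1}.
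\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{girsanov} applies with $\theta=rl$. The differences $\bar Y=Y'-Y$ and $\bar Z=Z'-Z$ satisfy $d\bar Y=-(f+a\bar Y)\,ds+\bar Z\,dW^b$, which gives \eqref{formula}. The bound on $\bar Y$ then follows from \eqref{moments}. By It\^o's formula for $\bar Y^2$ under $\P$,
\[
\E\int_t^T|\bar Z|^2ds\leq\E\eta^2+\E\int_t^T\Big(2|\bar Yf|+2(K+|b|^2)\bar Y^2+\frac12|\bar Z|^2\Big)ds .
\]
Inserting the bound on $\bar Y$ and $|b|\leq C_c\rho$, we get the bound on $\bar Z$.
\end{proof}

A change of initial point is a perturbation of this kind. Let $|x'-x|\leq1$, and let $(X',Y',Z')$ be a solution with generator $\psi_n$ started from $(t,x')$. Then \eqref{perturbed} holds with
\begin{equation}\label{etaf}
\eta=\phi(X'_T)-\phi(X_T),\qquad f_s=\psi_n(s,X'_s,Y'_s,Z'_s)-\psi_n(s,X_s,Y'_s,Z'_s),
\end{equation}
and \eqref{lipX} gives
\begin{equation}\label{etafbound}
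|X'|\leq|X|+C,\qquad|\eta|\leq C|x'-x|\rho_T^r,\qquad|f|\leq C|x'-x|\rho^r .
\end{equation}

\begin{lemma}\label{uniform}
There is $C$, independent of $n<\infty$, such that for $|x'-x|\leq1$
\[
|v_n(t,x')-v_n(t,x)|\leq C(1+|x|)^r|x'-x|,\qquad|Z^{n,t,x}|\leq C\rho^r .
\]
\end{lemma}

\begin{proof}
Fix $n$. For each $(t,x,x')$ with $|x'-x|\leq1$, choose $a,b$ as in \eqref{ab} for the solutions started from $(t,x)$ and $(t,x')$. Let $m\geq1$ be the least number such that
\[
\E^b\int_t^T|b_s|\,ds\leq m+|x|\qquad\text{for all these }(t,x,x').
\]
It is finite because $|b|\leq K(1+n)^l$. The constants below depend on neither $n$ nor $m$.

The first inequality in \eqref{moments} gives $\E^b\rho_s\leq C(m+|x|)$. Formula \eqref{formula} holds, since Lemma \ref{compare} applies with $c=n$. Together with \eqref{etafbound} and Jensen's inequality, it yields
\[
|v_n(t,x')-v_n(t,x)|\leq C(m+|x|)^r|x'-x| .
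\]
By Lemma \ref{ident}(i), $|Z^{n,t,x}|\leq C(m+|X^{t,x}|)^r$ for every $(t,x)$. So it suffices to bound $m$.

Applying the last estimate at $x$ and at $x'$, we get $|b|\leq C(m+|X|)^{rl}$. Since $rl<1$, the inequalities of Jensen and Young give
\[
\E^b\int_t^T|b_s|\,ds\leq C(m+|x|)^{rl}\leq\tfrac12(m+|x|)+C',
\]
where we may take $C'\geq1$. By minimality, $m\leq m/2+C'$, so $m\leq2C'$.
\end{proof}

\begin{proposition}\label{exist}
For every $(t,x)$, equation \eqref{bsde} has exactly one solution $(Y^{t,x},Z^{t,x})$ for which $|Z^{t,x}|/\rho^r$ is bounded. The maps $v(t,x):=Y^{t,x}_t$ and $(t,x)\mapsto Z^{t,x}\in\cM^2$ are continuous, and $Y^{t,x}_s=v(s,X_s)$. For $|x'-x|\leq1$,
\begin{equation}\label{bounds}
|v(t,x)|\leq C(1+|x|)^{r+1},\quad|v(t,x')-v(t,x)|\leq C(1+|x|)^r|x'-x|,\quad|Z^{t,x}|\leq C\rho^r .
\end{equation}
\end{proposition}

\begin{proof}
Let $n<k\leq\infty$, and let $(Y',Z')$ be a solution with generator $\psi_k$ such that $|Z'|\leq c\rho^r$. It solves \eqref{perturbed} with $\eta=0$ and $f_s=(\psi_k-\psi_n)(s,X_s,Y'_s,Z'_s)$. Since $|\pi_kz-\pi_nz|\leq|z|^2/n$ and $rl+2r<3$, we have $|f|\leq C_c\rho^3/n$. Lemmas \ref{compare} and \ref{uniform} give
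\begin{equation}\label{rate}
|Y'_s-Y^{n,t,x}_s|\leq\frac{C_c}n\,\rho_s^3,\qquad\|Z'-Z^{n,t,x}\|_{\cM^2}\leq\frac{C_c}n\,(1+|x|)^4 .
\end{equation}
With $k=\infty$ this proves uniqueness.

With finite $k$, and $c$ given by Lemma \ref{uniform}, \eqref{rate} shows that $v_n(t,x)$ and $Z^{n,t,x}$ converge, uniformly for bounded $(t,x)$. Their limits $v(t,x)$ and $Z=Z^{t,x}$ are therefore continuous in $(t,x)$. They inherit the last two bounds in \eqref{bounds}, and the first follows because $v(\cdot,0)$ is bounded. Set $Y_s=v(s,X_s)$. Then
\[
|\psi(s,X_s,Y_s,Z_s)-\psi_n(s,X_s,Y^{n,t,x}_s,Z^{n,t,x}_s)|\leq C\big(\rho_s^3/n+\rho_s|Z_s-Z^{n,t,x}_s|\big),
\]
which tends to $0$ in $L^1(ds\otimes d\P)$. Hence \eqref{bsde} holds a.s. for each $s$. Finally, \eqref{bounds} gives
\begin{equation}\label{driver}
|\psi(s,X_s,Y_s,Z_s)|\leq C\rho_s^2,
\end{equation}
so $Y$ has a version in $\cS^2$.
\end{proof}

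\section{Differentiability with respect to the initial datum}\label{secdiff}

In this section $v$ is the function of Proposition \ref{exist}. In the directions of the noise it is differentiable without any further assumption.

\begin{proposition}\label{Bdiff}
For $t<T$ the function $v(t,\cdot)$ is $B$-differentiable, and $|\nabla^Bv(t,x)|\leq C(1+|x|)^r$. For each $\xi\in\Xi$, $\nabla^Bv\,\xi$ is continuous on $[0,T)\times H$.
\end{proposition}

\begin{proof}
Fix $\xi$. In this proof, constants may depend on $\xi$ and on a bound for $|x|$. Let $0<\delta\leq T-t$, and let $\eps\neq0$ be small. Denote by $(X,Y,Z)$ and $(X',Y',Z')$ the solutions started from $(t,x)$ and $(t,x+\eps B\xi)$. By \eqref{etafbound} and \eqref{stability}, $|Y'-Y|\leq C|\eps|\rho$ and $\|Z'-Z\|_{\cM^2}\leq C|\eps|$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{short}
\E\int_t^{t+\delta}|\psi(s,X',Y',Z')-\psi(s,X,Y,Z)|\,ds\leq C\,\E\int_t^{t+\delta}\rho\,\big(|\eps|+|Z'-Z|\big)ds\leq C|\eps|\sqrt\delta .
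\end{equation}

Let $X''=X^{t,x,\eps\xi/\delta}$. By \eqref{lipX}, both $X'$ and $X''$ stay within $C|\eps|$ of $X$ on $[t,t+\delta]$. Subtracting their equations, we find
\[
|X'_{t+\delta}-X''_{t+\delta}|\leq|\eps|\,\omega(\delta),\qquad\omega(\delta):=\Big|e^{\delta A}B\xi-\frac1\delta\int_0^\delta e^{sA}B\xi\,ds\Big|+C\delta .
\]
By strong continuity of the semigroup, $\omega(\delta)\to0$ as $\delta\to0$.

Take expectations in the two BSDEs on $[t,t+\delta]$, and use \eqref{short}. Then replace $X'_{t+\delta}$ by $X''_{t+\delta}$, using the Lipschitz bound in \eqref{bounds}. We obtain
\[
\Big|v(t,x+\eps B\xi)-v(t,x)-\E\big[v(t+\delta,X''_{t+\delta})-v(t+\delta,X_{t+\delta})\big]\Big|\leq C|\eps|\big(\omega(\delta)+\sqrt\delta\big).
\]
With the Gaussian variable $\Lambda=\delta^{-1}\int_t^{t+\delta}\xi\,dW$, Girsanov's theorem gives
\[
\E\,v(t+\delta,X''_{t+\delta})=\E\Big[v(t+\delta,X_{t+\delta})\,e^{\eps\Lambda-\eps^2|\xi|^2/(2\delta)}\Big].
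\]
The derivative of this expression at $\eps=0$ is $D_\delta(t,x)\xi:=\E[v(t+\delta,X_{t+\delta})\Lambda]$. It is linear in $\xi$ and continuous in $(t,x)\in[0,T-\delta]\times H$. We have shown that
\[
\limsup_{\eps\to0}\Big|\frac{v(t,x+\eps B\xi)-v(t,x)}{\eps}-D_\delta(t,x)\xi\Big|\leq C\big(\omega(\delta)+\sqrt\delta\big).
\]
As $\delta$ is arbitrary, the difference quotient has a limit, and $D_\delta(t,x)\xi$ converges to it locally uniformly on $[0,T)\times H$. This limit is thus linear in $\xi$ and continuous in $(t,x)$. The bound on its norm follows from \eqref{bounds}.
\end{proof}

For the remaining directions we need the differentiability assumptions of \cite{MR}.

\begin{hypothesis}\label{hypdiff}
The maps $\phi$ and $F(t,\cdot)$ belong to $\cG^1$, and $\psi(t,\cdot,\cdot,\cdot)$ belongs to $\cG^{1,1,1}$, for every $t\in[0,T]$.
\end{hypothesis}

\begin{proposition}\label{Gdiff}
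Under Hypothesis \ref{hypdiff}, $v\in\cG^{0,1}([0,T]\times H)$ and $|\nabla v(t,x)|\leq C(1+|x|)^r$.
\end{proposition}

\begin{proof}
We pass to the limit in \eqref{formula}. Fix $h\in H$ and sequences $(t_j,x_j)\to(t,x)$ and $\eps_j\to0$, with $\eps_j\neq0$. Consider the two solutions started from $(t_j,x_j)$ and $(t_j,x_j+\eps_jh)$. By Proposition \ref{exist}, both converge in measure on $(t,T)\times\Omega$ to the solution $\Theta=(X,Y,Z)$ started from $(t,x)$.

The quotients $J^j=(X^{t_j,x_j+\eps_jh}-X^{t_j,x_j})/\eps_j$ are bounded by $C|h|$, and they solve
\[
J^j_s=e^{(s-t_j)A}h+\int_{t_j}^se^{(s-\tau)A}F^j_\tau J^j_\tau\,d\tau,
\]
where $F^j_\tau$ is the average of $\nabla F(\tau,\cdot)$ on the segment joining the two states. Let $J$ solve the same equation with $t$ and $\nabla F(\tau,X_\tau)$ in place of $t_j$ and $F^j_\tau$. The process $(F^j_\tau-\nabla F(\tau,X_\tau))J_\tau$ is bounded and tends to $0$ in measure. Gronwall's lemma therefore gives $\sup_{s\geq t\vee t_j}\E|J^j_s-J_s|\to0$.

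In \eqref{ab} and \eqref{etaf}, with $n=\infty$, change one variable at a time and express each increment through the average of the corresponding derivative on a segment. This defines $a^j,b^j,\eta^j,f^j$, and \eqref{formula} reads
\[
q_j:=\frac{v(t_j,x_j+\eps_jh)-v(t_j,x_j)}{\eps_j}=\E\big[\Gamma^{b^j}_T\zeta_j\big],\qquad\zeta_j=e^{\int_{t_j}^Ta^j}\frac{\eta^j}{\eps_j}+\int_{t_j}^Te^{\int_{t_j}^sa^j}\frac{f^j_s}{\eps_j}\,ds .
\]
Put $a_s=\nabla_y\psi(s,\Theta_s)$ and $b_s=\nabla_z\psi(s,\Theta_s)$. The averaged derivatives converge in measure in each fixed direction. Their norms are at most $C(1+|X^{t_j,x_j}|)$, and $|a^j|\leq K$. Hence $b^j\xi\to b\xi$ in $\cM^2$ for each $\xi$, and
\[
\zeta_j\longrightarrow\zeta:=e^{\int_t^Ta}\,\nabla\phi(X_T)J_T+\int_t^Te^{\int_t^sa}\,\nabla_x\psi(s,\Theta_s)J_s\,ds\qquad\text{in }L^2(\P).
\]

By Lemma \ref{girsanov} the densities $\Gamma^{b^j}_T$ are bounded in $L^2(\P)$. Let $\Gamma_T$ be the weak limit of a subsequence, and write $\Gamma_s=\E_s\Gamma_T=1+\int_0^sg\,dW$. Conditional expectation and martingale representation are bounded linear maps. So along this subsequence $\Gamma^{b^j}\to\Gamma$ and $\Gamma^{b^j}b^j\to g$ weakly in $\cM^2$. Since $b^j\xi\to b\xi$ strongly, we get $g\xi=\Gamma\,b\xi$ for each $\xi$. Thus $d\Gamma=\Gamma b\,dW$, that is, $\Gamma=\Gamma^b$. It follows that $q_j\to\E[\Gamma^b_T\zeta]$ along the whole sequence.

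The limit depends only on $(t,x,h)$ and is linear in $h$. Taking $(t_j,x_j)=(t,x)$ and using \eqref{bounds}, we see that $\nabla v(t,x)$ exists and satisfies the stated bound. For general $(t_j,x_j)$, choose $\eps_j$ so small that $|q_j-\nabla v(t_j,x_j)h|\leq1/j$. This gives $\nabla v(t_j,x_j)h\to\nabla v(t,x)h$.
\end{proof}

\section{Mild solution of the semilinear PDE: Lipschitz and differentiable data}\label{secpde}

We use the notion of solution of \cite[Definition 5.1]{MR}.

\begin{definition}\label{mild}
A function $u:[0,T]\times H\to\R$ is a mild solution of \eqref{pde} if, for some constant $c$:
\begin{enumerate}
\item $u$ is continuous and $|u(t,x)|\leq c(1+|x|)^{r+1}$;
\item $\nabla^Bu$ exists on $[0,T)\times H$, $|\nabla^Bu(t,x)|\leq c(1+|x|)^r$, and $\nabla^Bu\,\xi$ is continuous for each $\xi\in\Xi$;
\item for every $(t,x)\in[0,T]\times H$,
\begin{equation}\label{mildeq}
u(t,x)=P_{t,T}[\phi](x)+\int_t^TP_{t,s}\big[\psi\big(s,\cdot,u(s,\cdot),\nabla^Bu(s,\cdot)\big)\big](x)\,ds .
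\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Under Hypotheses \ref{hypX} and \ref{hypdata}, the function $v(t,x)=Y^{t,x}_t$ is the unique mild solution of \eqref{pde}. It satisfies
\[
|v(t,x)|\leq C(1+|x|^{r+1}),\qquad|\nabla^Bv(t,x)|\leq C(1+|x|^r),\qquad Z^{t,x}_s=\nabla^Bv(s,X^{t,x}_s).
\]
If Hypothesis \ref{hypdiff} also holds, then $v\in\cG^{0,1}([0,T]\times H)$ and $|\nabla v(t,x)|\leq C(1+|x|^r)$.
\end{theorem}

\begin{proof}
\emph{Existence.} Propositions \ref{exist} and \ref{Bdiff} give the bounds and the first two conditions of Definition \ref{mild}. By \eqref{bsde} and \eqref{driver}, Lemma \ref{ident}(ii) applies to $v$, so $Z^{t,x}_s=\nabla^Bv(s,X^{t,x}_s)$. Taking expectations in \eqref{bsde} at $s=t$, we get \eqref{mildeq}. The last assertion is Proposition \ref{Gdiff}.

\emph{Uniqueness.} Let $u$ be a mild solution. For given $(t,x)$, set
\[
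f_s=\psi\big(s,X_s,u(s,X_s),\nabla^Bu(s,X_s)\big).
\]
Then $|f|\leq C_c\rho^2$. By \eqref{mildeq} and the Markov property,
\[
u(s,X_s)+\int_t^sf_\tau\,d\tau=\E_s\Big[\phi(X_T)+\int_t^Tf_\tau\,d\tau\Big].
\]
The martingale representation theorem now gives \eqref{ito} for some $Z\in\cM^2$, and Lemma \ref{ident}(ii) shows that $Z_s=\nabla^Bu(s,X_s)$. Hence $(u(\cdot,X),Z)$ solves \eqref{bsde}, with $|Z|\leq c\rho^r$. By Proposition \ref{exist}, $u(t,x)=v(t,x)$.
\end{proof}

\begin{remark}\rm
Theorems 6.3 and 6.5 of \cite{MR} are contained in the cases $F=0$ and $F=BG$ of Theorem \ref{main}. Theorem 5.1 of \cite{MR} concerns mild solutions in $\cG^{0,1}$ whose gradient has growth of order $r$. Existence in this class is the last assertion of Theorem \ref{main}, and uniqueness holds because such solutions satisfy Definition \ref{mild}. Two auxiliary results of \cite{MR} are neither needed nor reproved here: differentiability of $x\mapsto Z^{t,x}$, and uniqueness for \eqref{bsde} in a larger class defined by exponential moments.
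\end{remark}

\begin{remark}\rm
Estimate \eqref{smoothing} does not follow from Hypothesis \ref{hypX}. Let $e^{sA}$ be the translation group on $H=L^2(\R)$, let $\Xi=\R$, $B\xi=\xi\mathbf 1_{[0,1]}$ and $F=0$. The Cameron-Martin space of $X^{0,0}_t$ consists of convolutions of $\mathbf 1_{[0,1]}$ with square integrable functions, and these are continuous. So it does not contain $e^{tA}B\xi$ for $\xi\neq0$. The laws of $X^{0,0}_t$ and $X^{0,B\xi}_t$ are then mutually singular, however small $\xi\neq0$ is, which rules out \eqref{smoothing}. Theorem \ref{main} still applies to this example.
\end{remark}

\end{document}
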